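\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ot}{\otimes}
\newcommand{\otr}{\otimes_{R}}
\newcommand{\ots}{\otimes_{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uqg}{U_q\mathfrak{g}}

\begin{document}

\title{\bf Quantum groupoids from shifted cocycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, complete proofs of Xu's theorems on twisting a Hopf algebroid and on the quantum groupoid $\D\ot_q\uqg$. A twistor is treated as an associative product on elements of modules. All the twisted axioms follow from this associativity, and the shifted cocycle condition is read off from the two ways of multiplying three $\uqg$-valued functions. The invertibility needed for twisting is shown to be automatic.
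\end{abstract}

\noindent{\bf Groupo\"{\i}des quantiques et cocycles d\'ecal\'es : une preuve courte}

\medskip
\noindent{\bf R\'esum\'e.}
Nous red\'emontrons les th\'eor\`emes de Xu sur le groupo\"{\i}de quantique $\D\ot_q\uqg$ \`a partir d'une seule loi d'associativit\'e.

\medskip
\noindent{\bf Version fran\c caise abr\'eg\'ee.}
Un \'el\'ement $\F\in H\otr H$ d\'efinit un produit $m*n=\F(m\ot n)$ entre \'el\'ements de $H$-modules. Les \'equations d'un twisteur signifient que ce produit est associatif et unitaire. L'alg\'ebro\"{\i}de tordu s'en d\'eduit par transport de structure (th\'eor\`eme A). Pour $\F=F(\lambda)\Theta$, la comparaison de $(u*v)*w$ et de $u*(v*w)$, o\`u $u,v,w$ sont des fonctions \`a valeurs dans $\uqg$, donne la condition de cocycle d\'ecal\'e (th\'eor\`eme B). La cat\'egorie de modules obtenue est tress\'ee (th\'eor\`eme C).

\section{Introduction}

Let $\g$ be a complex semisimple Lie algebra with Cartan subalgebra $\eta$. Let $\uqg$, $q=e^{\hbar}$, be its quantum group, with coproduct $\Delta_0$, counit $\epsilon_0$ and universal $R$-matrix $\RR$. Babelon, Bernard and Billey \cite{BBB} obtain solutions of the quantum dynamical Yang--Baxter equation in the form $F_{21}(\lambda)^{-1}\RR F_{12}(\lambda)$. The input is an invertible meromorphic function $F:\eta^*\to\uqg\ot\uqg$ of zero weight, subject to the shifted cocycle condition and a normalization:
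\begin{gather}
(\Delta_0\ot\id)F(\lambda)\;F_{12}(\lambda+\hbar h^{(3)})
=(\id\ot\Delta_0)F(\lambda)\;F_{23}(\lambda),\label{eq:shifted}\\
(\epsilon_0\ot\id)F(\lambda)=1=(\id\ot\epsilon_0)F(\lambda).\label{eq:co}
\end{gather}
Such functions were constructed in \cite{ABRR,JKOS}.

Xu \cite{Xu1} interpreted these equations by means of Hopf algebroids. He showed that a Hopf algebroid with anchor can be twisted without changing its monoidal category of modules (Theorem A). He then identified (\ref{eq:shifted}) and (\ref{eq:co}) with the twistor equations for an element $F(\lambda)\Theta$ attached to $H=\D\ot\uqg$, where $\D$ consists of differential operators on $\eta^*$ (Theorem B). The outcome is a quantum groupoid $\D\ot_q\uqg$ with a braided category of modules (Theorem C).

The proofs appeared in \cite{Xu2}. There Theorem A is Theorem 4.14, the end of a series of verifications on the twisted structure maps. For Theorem B one first shows that $\Theta$ is a twistor. One then commutes its coproducts past $F$ inside $H\otr H\otr H$, which needs care because this space is not an algebra. The extensions to a nonabelian base by Donin and Mudrov \cite{DM} and by Cheng, Chen, Qiao and Xiang \cite{CCQX} also build on an auxiliary twistor $\Theta$.

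This Note derives both theorems from the product $m*n=\F(m\ot n)$, taken on elements of arbitrary modules. For Theorem A, the identities needed are instances of the associative and unit laws, and we never compute with the twisted coproduct or with components of $\F$. For Theorem B, we write down the two products of three functions, (\ref{eq:left}) and (\ref{eq:right}) below, and compare them. Neither the cocycle property of $\Theta$ nor the commutation relations are needed. We also prove that $F(\lambda)\Theta$ is invertible, as Theorem C requires, without assuming this of $F$.

Several of the ideas have precedents. Lemma \ref{lem:dict} is Schauenburg's description of bialgebroids by their modules \cite{Sch}; we include its proof. The principle behind Section 2 is present in Szlach\'anyi's theory of strong comonoids \cite[\S4.3]{Sz}, where the bialgebroid axioms are left to direct substitution. In that language, $*$ is convolution for the comonoid $x\mapsto\Delta(x)\F$. For the undeformed algebra $U\g$, shifted cocycles were related to associative star products on $\eta^*\times G$ by Xu \cite{Xu3,Xu4} and by Alekseev and Calaque \cite{AC}. Our product of functions is an algebraic counterpart of those star products, in which no group $G$ is needed. Its shift is the one familiar from the tensor category of Etingof and Varchenko \cite{EV}. No result of these papers is used in the proofs.

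\section{Twist construction}

We work over a commutative ring $k$. Algebras are unital and modules are left modules. When $k=\mathbb{C}[[\hbar]]$, one may instead take all modules to be $\hbar$-adically complete and all tensor products to be completed. This section uses only the universal property of tensor products, so it applies in both settings.

Let $\alpha:R\to H$ be an algebra homomorphism and $\beta:R\to H$ an anti-homomorphism, with commuting images. Every $H$-module $M$ has an underlying $R$-bimodule, $a\cdot m\cdot b=\alpha(a)\beta(b)m$. Every $m\in M$ is the image of $1=1_H$ under the $H$-linear map $\rho_m:H\to M$, $x\mapsto xm$. For $z\in H\otr H$, $m\in M$ and $n\in N$ we write
\[
z(m\ot n)=(\rho_m\ot\rho_n)(z)\in M\otr N,
\]
and similarly for three factors. We identify $R\otr M=M=M\otr R$.

Let $\tau$ be an $H$-module structure on $R$, written $x(a)$, whose underlying bimodule is the regular one, and put $\epsilon(x)=x(1_R)$. These data and a linear map $\Delta:H\to H\otr H$ form a {\em Hopf algebroid with anchor} $\tau$ if, for all $x,y\in H$ and $a\in R$,
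\begin{itemize}
\item[(H1)] $\Delta(x)(\beta(a)\ot1)=\Delta(x)(1\ot\alpha(a))$;
\item[(H2)] $\Delta(1)=1\ot1$ and $\Delta(xy)=\Delta(x)\Delta(y)$;
\item[(H3)] $\Delta$ is a bimodule map;
\item[(H4)] $(\Delta\ot\id)\Delta=(\id\ot\Delta)\Delta$;
\item[(H5)] $\Delta(x)(a\ot1)=x\alpha(a)$ and $\Delta(x)(1\ot a)=x\beta(a)$.
\end{itemize}
This is the notion used in \cite{Xu1} and \cite[\S3]{Xu2}; it involves no antipode. The counit axioms are included. Indeed $\epsilon=\rho_{1_R}$ is $H$-linear, hence a bimodule map, and (H5) for $a=1_R$ reads $(\epsilon\ot\id)\Delta=\id=(\id\ot\epsilon)\Delta$.

\begin{lem}\label{lem:dict}
Fix $H,R,\alpha,\beta,\tau$. The formula
\begin{equation}\label{eq:action}
x(m\otr n)=\Delta(x)(m\ot n)
\end{equation}
gives a bijection between the maps $\Delta$ satisfying {\rm(H1)--(H5)} and the families of $H$-actions on the products $M\otr N$ of $H$-modules such that
\begin{itemize}
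\item[\rm(a)] $f\ot g$ is $H$-linear whenever $f$ and $g$ are;
\item[\rm(b)] the underlying bimodule of $M\otr N$ is the usual one;
\item[\rm(c)] the canonical maps $(L\otr M)\otr N\to L\otr(M\otr N)$, $R\otr M\to M$ and $M\otr R\to M$ are $H$-linear.
\end{itemize}
\end{lem}

\begin{proof}
By (a) for $\rho_m\ot\rho_n$, any such family has the form (\ref{eq:action}), with $\Delta(x)=x(1\otr1)$. Conversely, operators of the form (\ref{eq:action}) commute with all $f\ot g$.

Given $\Delta$, consider in turn five requirements: (\ref{eq:action}) is well defined; it is an action; (b) holds; the associativity map is $H$-linear; the unit maps are $H$-linear. Each is an identity in elements $l,m,n$ of arbitrary modules. Each follows from its special case $l=m=n=1\in H$ by applying $\rho_l,\rho_m,\rho_n$. These special cases are
\[
\text{(H1)},\quad\text{(H2)},\quad
\Delta(\alpha(a)\beta(b))=\alpha(a)\ot\beta(b),\quad
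\text{(H4)},\quad\text{(H5)}.
\]
The third follows from (H2) and (H3). Conversely (b) implies (H3), because $\Delta$ is $H$-linear by (H2).
\end{proof}

In particular, the modules over a Hopf algebroid with anchor form a monoidal category with unit $R$. Fix such a Hopf algebroid and an element $\F\in H\otr H$. For elements of any two $H$-modules set
\[
m*n=\F(m\ot n)\in M\otr N.
\]
This product is {\em natural}: $(f\ot g)(m*n)=f(m)*g(n)$ for $H$-linear $f,g$. In particular it respects the identifications in (c). The twistor equations are
\begin{gather}
(\Delta\ot\id)\F\cdot\F^{12}=(\id\ot\Delta)\F\cdot\F^{23},\label{eq:cocycle}\\
(\epsilon\ot\id)\F=1=(\id\ot\epsilon)\F.\label{eq:counit}
\end{gather}
Since $1*1=\F$, and $H$ acts on $H\otr H$ through $\Delta$, they say exactly that
\[
(1*1)*1=1*(1*1),\qquad 1_R*1=1=1*1_R.
\]
Assume that they hold. Applying $\rho_l,\rho_m,\rho_n$, we obtain
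\begin{equation}\label{eq:assoc}
(l*m)*n=l*(m*n),\qquad 1_R*m=m=m*1_R
\end{equation}
for all elements of all modules.

First take at least two of $l,m,n$ in the module $R$. Then (\ref{eq:assoc}) says that $R_\F=(R,*)$ is an algebra with unit $1_R$, and that $*$ makes every $H$-module an $R_\F$-bimodule. By naturality,
\[
a*m=\alpha_\F(a)m,\quad m*a=\beta_\F(a)m,\qquad
\text{where }\ \alpha_\F(a)=a*1,\quad\beta_\F(a)=1*a.
\]
The bimodule axioms at $m=1\in H$ therefore say that $\alpha_\F$ is a homomorphism, that $\beta_\F$ is an anti-homomorphism, and that their images commute. The $R_\F$-bimodule underlying $(R,\tau)$ is the regular one, by construction.

Next take one of $l,m,n$ in $R$. According as it is the middle one or an outer one, (\ref{eq:assoc}) says that
\[
\F^{\#}:M\ot_{R_\F}N\longrightarrow M\otr N,\qquad m\ot n\longmapsto m*n
\]
is well defined, and that it is a map of $R_\F$-bimodules.

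\begin{defi}[\cite{Xu1}]
A solution $\F$ of (\ref{eq:cocycle}) and (\ref{eq:counit}) is a {\em twistor} if $\F^{\#}$ is bijective for all $H$-modules $M,N$. One then puts $\Delta_\F(x)=(\F^{\#})^{-1}(\Delta(x)\F)\in H\ot_{R_\F}H$.
\end{defi}

\begin{thmA}
Let $\F$ be a twistor of a Hopf algebroid $(H,R,\alpha,\beta,\Delta,\epsilon)$ with anchor $\tau$. With the product of $H$ unchanged, $(H,R_\F,\alpha_\F,\beta_\F,\Delta_\F,\epsilon)$ is again a Hopf algebroid with anchor $\tau$, and the two monoidal categories of modules are equivalent.
\end{thmA}

\begin{proof}
Write $S=R_\F$. Give $M\ots N$ the unique $H$-action for which the bijection $\F^{\#}$ is $H$-linear. We apply Lemma \ref{lem:dict} over $S$. Condition (a) holds because $\F^{\#}$ is natural, and (b) because it is a map of $S$-bimodules. For (c), the unit maps $a\ot m\mapsto a*m$ and $m\ot a\mapsto m*a$ are instances of $\F^{\#}$, so they are $H$-linear. The $H$-linear bijections
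\[
(L\ots M)\ots N\xrightarrow{\ \F^{\#}(\F^{\#}\ot\id)\ }
L\otr M\otr N
\xleftarrow{\ \F^{\#}(\id\ot\F^{\#})\ }L\ots(M\ots N)
\]
send $l\ot m\ot n$ to $(l*m)*n$ and to $l*(m*n)$. By (\ref{eq:assoc}), the associativity map is the first followed by the inverse of the second, so it too is $H$-linear.

The lemma now gives a Hopf algebroid over $S$ with anchor $\tau$. Its counit is $x(1_R)=\epsilon(x)$ and its coproduct is $x(1\ots1)=\Delta_\F(x)$. We have just seen that the natural isomorphism $\F^{\#}$ respects the associativity and unit maps. It therefore makes the identity functor a monoidal equivalence.
\end{proof}

\section{Universal dynamical R-matrices}

From now on $k=\mathbb{C}[[\hbar]]$, modules are complete and tensor products are completed; the exponential $\Theta$ below requires this. Write $U=\uqg$. It is topologically free and reduces to the Hopf algebra $U\g$ modulo $\hbar$, and the elements of $\eta$ are primitive and commute with each other. Choose a basis $h_i$ of $\eta$. Let $\lambda_i$ be the corresponding coordinates on $\eta^*$, and put $\partial_i=\partial/\partial\lambda_i$.

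Let $K$ be the field of meromorphic functions on $\eta^*$, and $R=K[[\hbar]]$. The meromorphic functions with values in $U^{\ot n}$ form the algebra $A_n=R\ot U^{\ot n}$; put $A=A_1$. Let $\D$ be the algebra of differential operators with coefficients in $K$, and $H=\D[[\hbar]]\ot U$. Its elements are the $\hbar$-adically convergent sums $\sum_I a_I\partial^I$, with $a_I\in A$ and $I$ a multi-index. In the standard Hopf algebroid structure on $H$, the map $\alpha=\beta$ is the inclusion of $R$, the $\partial_i$ are primitive, and $\Delta=\Delta_0$ on $U$. Under the anchor, $\D$ acts on $R$ as usual and $U$ acts through $\epsilon_0$.

Since $R$ is central in $A$, the algebra $A_2=A\otr A$ acts on every $M\otr N$. Given $F\in A_2$, put
\[
\Theta=\exp\Big(\hbar\sum_i\partial_i\ot h_i\Big)\in H\ot H,
\qquad \F=F(\lambda)\Theta\in H\otr H,
\]
so that
\begin{equation}\label{eq:star}
m*n=F(\lambda)\sum_I\frac{\hbar^{|I|}}{I!}\,\partial^Im\otr h^In.
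\end{equation}
Shifts are defined by Taylor series, for instance
$F_{12}(\lambda+\hbar h^{(3)})=\sum_I\frac{\hbar^{|I|}}{I!}\,\partial^IF\ot h^I$.
Such a shift into a new tensor factor is multiplicative by the Leibniz rule, and successive shifts add.

\begin{thmB}
Let $F\in A_2$ have zero weight, that is, let it commute with $h\ot1+1\ot h$ for all $h\in\eta$. Then $\F=F(\lambda)\Theta$ satisfies {\rm(\ref{eq:cocycle})} and {\rm(\ref{eq:counit})} if and only if $F$ satisfies {\rm(\ref{eq:shifted})} and {\rm(\ref{eq:co})}.
\end{thmB}

\begin{proof}
Both $\partial_i$ and $h_i$ annihilate $1_R$. So (\ref{eq:star}) gives $1_R*1=(\epsilon_0\ot\id)F$ and $1*1_R=(\id\ot\epsilon_0)F$, and (\ref{eq:counit}) is the same as (\ref{eq:co}).

Make $A$ an $H$-module, with $A$ acting by left multiplication and $\partial_i$ by differentiation. On $A\otr A=A_2$, the $\partial_i$ then act by differentiation and $U$ acts through $\Delta_0$. Let $u,v,w\in A$, and let subscripts indicate tensor factors. Formula (\ref{eq:star}) reads
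\[
u*v=F(\lambda)\,u_1(\lambda+\hbar h^{(2)})\,v_2(\lambda).
\]
Put $\tilde u=u_1(\lambda+\hbar h^{(2)}+\hbar h^{(3)})$ and $\tilde v=v_2(\lambda+\hbar h^{(3)})$. A second use of (\ref{eq:star}) gives, in the algebra $A_3$,
\begin{align}
(u*v)*w&=(\Delta_0\ot\id)F(\lambda)\;F_{12}(\lambda+\hbar h^{(3)})\;\tilde u\,\tilde v\,w_3,\label{eq:left}\\
u*(v*w)&=(\id\ot\Delta_0)F(\lambda)\;\tilde u\;F_{23}(\lambda)\;\tilde v\,w_3.\label{eq:right}
\end{align}
These are the values of the two sides of (\ref{eq:cocycle}) on $u\ot v\ot w$. Taking $u=v=w=1_A$ shows that (\ref{eq:cocycle}) implies (\ref{eq:shifted}).

Conversely, $\tilde u$ commutes with $F_{23}$ because $F$ has zero weight. So (\ref{eq:shifted}) makes (\ref{eq:left}) and (\ref{eq:right}) equal. The difference of the two sides of (\ref{eq:cocycle}) is then a tridifferential operator $\sum a_{IJL}\,(\partial^I\ot\partial^J\ot\partial^L)$, with $a_{IJL}\in A_3$, which vanishes on all $u\ot v\ot w$. Evaluating it on $\lambda^I\ot\lambda^J\ot\lambda^L$ gives $a_{IJL}=0$, by induction on $|I|+|J|+|L|$.
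\end{proof}

To twist by $\F$ we also need $\F^{\#}$ to be bijective. This holds with no further hypothesis.

\begin{pro}\label{pro:inv}
Let $F\in A_2$ have zero weight and satisfy {\rm(\ref{eq:shifted})} and {\rm(\ref{eq:co})}. Then
\begin{itemize}
\item[\rm(i)] $\alpha_\F(f)=f(\lambda+\hbar h)$, $\beta_\F(f)=f$ and $f*g=fg$ for $f,g\in R$;
\item[\rm(ii)] $F\equiv1$ modulo $\hbar$, so $F$ is invertible in $A_2$;
\item[\rm(iii)] $\F$ is a twistor.
\end{itemize}
\end{pro}

\begin{proof}
(i) This is (\ref{eq:star}) combined with (\ref{eq:co}), since $U$ acts on $R$ through $\epsilon_0$.

(ii) The reduction $\bar F\in K\ot_{\mathbb C}(U\g)^{\ot2}$ is nonzero by (\ref{eq:co}), and
\[
(\Delta_0\ot\id)\bar F\;\bar F_{12}=(\id\ot\Delta_0)\bar F\;\bar F_{23}.
\]
Consider the Poincar\'e--Birkhoff--Witt degree in the first factor $U\g$. It is additive on products, because the associated graded algebra $K\ot S\g\ot U\g\ot U\g$ is a domain. Let $d$ be the degree of $\bar F$. Then $(\Delta_0\ot\id)\bar F$ has degree at least $d$, since $\id\ot\epsilon_0\ot\id$ maps it to $\bar F$. So the left side has degree at least $2d$, while the right side has degree at most $d$. Hence $d=0$, that is, $\bar F=1\ot y$. Now (\ref{eq:co}) gives $y=1$.

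(iii) For $t\in\{0,1\}$ and $f\in R$, put $r_t(f)=f\ot1-1\ot f(\lambda+t\hbar h)\in H\ot H$. Let $Q_t\subset M\ot N$ be the closed span of the images of all the $r_t(f)$. By definition and by (i),
\[
M\otr N=(M\ot N)/Q_0,\qquad M\ot_{R_\F}N=(M\ot N)/Q_1.
\]
Conjugation by $\Theta^s$ fixes $1\ot f(\lambda+t\hbar h)$ and sends $f\ot1$ to $\sum_I\frac{(s\hbar)^{|I|}}{I!}\,\partial^If\ot h^I$. For $(s,t)=(1,1)$ and $(s,t)=(-1,0)$, Taylor's formula therefore gives
\[
\Theta^s\,r_t(f)\,\Theta^{-s}
=\sum_I\frac{(s\hbar)^{|I|}}{I!}\;r_{t-s}(\partial^If)\,(1\ot h^I).
\]
Thus $\Theta Q_1\subset Q_0$ and $\Theta^{-1}Q_0\subset Q_1$, and $\Theta$ induces a bijection $\Theta^{\#}:M\ot_{R_\F}N\to M\otr N$. By (\ref{eq:star}), $\F^{\#}$ is $\Theta^{\#}$ followed by the action of $F$, which is invertible by (ii).
\end{proof}

For such an $F$, Theorem A applies to $\F$. The twisted Hopf algebroid is Xu's quantum groupoid $\D\ot_q\uqg$.

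\begin{thmC}
The modules over $\D\ot_q\uqg$ form a braided monoidal category, which is monoidally equivalent to the category of modules over the untwisted Hopf algebroid $H$.
\end{thmC}

\begin{proof}
The equivalence is given by Theorem A, so it suffices to braid the untwisted category. Since $\alpha=\beta$, the flip $\sigma:M\otr N\to N\otr M$ is well defined. The natural bijection $\sigma\circ\RR$ commutes with $\D$, because $\RR\in A_2$ does not depend on $\lambda$. It commutes with $U$, because $\RR\Delta_0(x)=\Delta_0^{\rm op}(x)\RR$. The hexagon axioms are the identities $(\Delta_0\ot\id)\RR=\RR_{13}\RR_{23}$ and $(\id\ot\Delta_0)\RR=\RR_{13}\RR_{12}$.
\end{proof}

\begin{rem}
The zero weight condition is itself a consequence of the twistor equations. It was not used to derive (\ref{eq:co}), (\ref{eq:left}) or (\ref{eq:right}). Equate the last two for $u=\lambda_i$ and $v=w=1_A$, and apply $\epsilon_0$ to the first factor. By (\ref{eq:co}), the result says that $F$ commutes with $\lambda_i+\hbar\Delta_0(h_i)$, and hence with $\Delta_0(h_i)$.
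\end{rem}

\begin{rem}
The quasi-Hopf coproducts $\Delta_\lambda=F(\lambda)^{-1}\Delta_0F(\lambda)$ are recovered from the same module $A$. We have $1_A*1_A=F$, and $\F^{\#}=F\circ\Theta^{\#}$ is $H$-linear. Hence $\Delta_\lambda(x)=\Theta^{\#}\big(\Delta_\F(x)(1_A\ot1_A)\big)$ for all $x\in U$.
\end{rem}

\end{document}
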